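\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[margin=25.4mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathscr D}
\newcommand{\PF}{\mathrm{PF}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Zeros, total positivity and infinite log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove sharp relations between infinite log-concavity, the location
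of zeros, and total positivity. The sector $|\arg(-z)|\le\pi/5$ is
invariant under the log-concavity operator, and it is the largest
sector for the zeros of a real polynomial that forces infinite
log-concavity of the coefficients. This criterion contains both
Br\"and\'en's real-rootedness criterion and the ratio criterion of
Craven--Csordas and McNamara--Sagan. We also find the largest sector
that forces $r$-log-concavity, for every finite $r$. It follows that
log-concavity of any order passes from linear and quadratic factors
with positive coefficients to their product. In the converse direction,
we show that every strictly infinitely log-concave sequence
$(a_0,\ldots,a_n)$ is a P\'olya frequency sequence of order four, so
that its generating polynomial has no zero with
$|\arg z|<4\pi/(n+3)$. The order and the angle are optimal for every
$n\ge2$. No computer verification is needed.
\end{abstract}

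\section{Introduction}\label{sec:introduction}
Our aim is to determine what the zeros of a polynomial imply about the
infinite log-concavity of its coefficients, and what infinite
log-concavity implies about the zeros. A nonnegative sequence
$a=(a_k)$ is log-concave when $a_k^2\ge a_{k-1}a_{k+1}$ for every $k$.
All sequences are extended by zero, and we identify $a$ with its
generating function $P(z)=\sum_k a_kz^k$.

Log-concavity of higher order is defined through the operator
\[
 (\LL a)_k=a_k^2-a_{k-1}a_{k+1}.
\]
We call $a$ \emph{$r$-log-concave} if $a,\LL a,\ldots,\LL^ra$ are
nonnegative, and \emph{infinitely log-concave} if this holds for all
$r$. If, in addition, every iterate is positive on the support of $a$,
then $a$ is \emph{strictly} infinitely log-concave. The subject goes
back to conjectures of Boros and Moll \cite[p.~157]{BorosMoll} on
binomial coefficients and on the coefficients arising from a quartic
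integral.

Two general criteria have long been available. Br\"and\'en
\cite{Branden} proved that $\LL$ preserves the polynomials with only
real negative zeros, as conjectured by Fisk, by McNamara and Sagan,
and by Stanley. Craven and Csordas \cite{CravenCsordas} and McNamara
and Sagan \cite{McNamaraSagan} showed that $\LL$ preserves the
nonnegative sequences satisfying
\begin{equation}\label{eq:ratio-criterion}
 a_k^2\ge\frac{3+\sqrt5}{2}\,a_{k-1}a_{k+1}\qquad\text{for all }k.
\end{equation}
Sequences outside these classes have been treated one family at a time.
Xie and Zhang \cite{XieZhang} proved that the first iterate of a
Boros--Moll polynomial is real-rooted. Liu and Mao \cite{LiuMao}
settled the case of the Riemann xi-function, and Xie, Zhang and Zhang
\cite{XZZ} treated five combinatorial families. The last two papers
combine holomorphic estimates for the iterates with computer
verification near the ends of the sequence.

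For total positivity, the role of nonreal zeros is well understood. Put
\[
 S_\theta=\{z\ne0:|\arg(-z)|\le\theta\}\qquad(0\le\theta<\pi/2),
\]
and let $\PP_\theta$ be the set of real polynomials $P$ with $P(0)>0$
and all zeros in $S_\theta$. These polynomials have positive
coefficients. A sequence is a P\'olya frequency sequence of order $m$,
or $\PF_m$, if all minors of order at most $m$ of the Toeplitz matrix
$(a_{j-i})$ are nonnegative. For a polynomial $P$ of degree $n\ge1$,
Schoenberg proved the sharp implications
\begin{equation}\label{eq:schoenberg}
 P\in\PP_{\pi/(m+1)}\ \Longrightarrow\ P\text{ is }\PF_m
 \ \Longrightarrow\ P(z)\ne0\text{ for }z\ne0,\ |\arg z|<\frac{m\pi}{n+m-1};
\end{equation}
see \cite[Theorem~II]{SchoenbergNote} and
\cite[Theorem~1]{SchoenbergZeros}. For the operator $\LL$, Br\"and\'en
\cite[Theorem~7.2]{Branden} showed that the angle of a sector
containing the zeros at most doubles at each step. That bound gives
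only finitely many orders of log-concavity when $\theta>0$.

We show that infinite log-concavity fits into \eqref{eq:schoenberg}
at $m=4$:
\begin{equation}\label{eq:chain}
 P\in\PP_{\pi/5}\ \Longrightarrow\
 P\text{ is strictly infinitely log-concave}\ \Longrightarrow\
 P\text{ is }\PF_4.
\end{equation}
The two implications are proved in Theorems~\ref{thm:threshold}
and~\ref{thm:pf4}. Both of Schoenberg's angles, $\pi/5$ and
$4\pi/(n+3)$, remain optimal when $\PF_4$ is replaced by strict
infinite log-concavity. By a theorem of Handelman \cite{Handelman},
the class $\PP_{\pi/5}$ contains all positive finite sequences
satisfying \eqref{eq:ratio-criterion}. Thus the two classical criteria
are special cases of a single one.

The first implication comes from the exact action of $\LL$ on sectors.
In Theorem~\ref{thm:map} we prove that, for $\pi/6\le\theta\le2\pi/9$,
the smallest $\theta'$ with $\LL\PP_\theta\subseteq\PP_{\theta'}$ is
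given by
\begin{equation}\label{eq:map}
 2\cos\theta'=4\cos^2\theta-1.
\end{equation}
The fixed point of this map is $\pi/5$. Iterating it also gives the
largest angle $\theta_r$ that forces $r$-log-concavity, for every $r$.
Table~\ref{tab:angles} compares these angles with those obtained by
combining the theorems of Schoenberg and Br\"and\'en. The extremal
polynomials are quadratic for every $r$, which yields a product theorem
for log-concavity of all orders (Corollary~\ref{cor:product}).

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cccc}
\toprule
Order $r$ & $2\cos\theta_r$ & Optimal angle $\theta_r$
 & Angle from \cite{SchoenbergNote,Branden}\\
\midrule
$1$ & $1$ & $60^\circ$ & $60^\circ$\\
$2$ & $\sqrt2$ & $45^\circ$ & $45^\circ$\\
$3$ & $\sqrt{1+\sqrt2}$ & $\approx39.02^\circ$ & $22.5^\circ$\\
$4$ & $\sqrt{1+\sqrt{1+\sqrt2}}$ & $\approx36.96^\circ$ & $11.25^\circ$\\
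$\infty$ & $(1+\sqrt5)/2$ & $36^\circ$ & $0^\circ$\\
\bottomrule
\end{tabular}
\caption{Sectors that force $r$-log-concavity.}\label{tab:angles}
\end{table}

To prove \eqref{eq:map}, we write $\LL P$ as an integral against the
semicircle law. This is the integral form of Br\"and\'en's identity
involving Catalan numbers \cite[Section~2]{Branden}. Each real factor
of $P$ then acts on the Bessel function $J_1(t)/t$ as a differential
operator of order one or two. For first-order operators, it is known
that the gaps between real zeros become more even; the idea goes back
to M.~Riesz and was developed by Farmer and Rhoades
\cite{FarmerRhoades}. We extend it to second-order operators whose
symbols have nonreal zeros. These do not preserve real-rootedness in
general, but they do so on a class of functions whose gaps are
controlled by those of $J_1$. Written as
$\sin^2(\theta'/2)=\sin^2\theta-1/4$, formula \eqref{eq:map} is a
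nonlinear analogue of de Bruijn's theorem on the contraction of strips
\cite{deBruijn}. The second implication in \eqref{eq:chain} follows
from a maximum principle for the curvature recurrence used in
\cite{LiuMao,XZZ}.

Section~\ref{sec:criterion} contains the nonvanishing criterion for
semicircle integrals. We apply it to sectors in
Section~\ref{sec:sectors}. Section~\ref{sec:pf}, which can be read
independently, deals with total positivity.
Section~\ref{sec:further} gives the consequences for products and for
entire functions.

\section{A nonvanishing criterion for semicircle integrals}\label{sec:criterion}
Let $\HH$ be the open upper half-plane, and write $x_+=\max\{x,0\}$.
Throughout this section, we fix
\[
 0\le\kappa<3/10,\qquad 0\le\sigma<1/4.
\]
We consider monic polynomials of the two forms
\begin{equation}\label{eq:factors}
 q(w)=w-y_1,\qquad
 q(w)=(1-\kappa)(w-y_1)(w-y_2)+\kappa w^2+\sigma.
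\end{equation}
Such a polynomial is an \emph{admissible factor} if its parameters
$y_i$ lie in $\HH$, and a \emph{boundary factor} if they are real. Put
\[
 \langle Q\rangle=\frac2\pi\int_{-1}^1Q(ix)\sqrt{1-x^2}\,dx.
\]

\begin{theorem}\label{thm:criterion}
If $Q$ is a product of admissible factors, then $\langle Q\rangle\ne0$.
\end{theorem}

We first prove an inequality for point configurations with prescribed
gaps. We use it to construct a class of trigonometric polynomials
preserved by boundary factors, and then pass to complex parameters.

\subsection{An inequality for Bessel gaps}
Let $0=j_0<j_1<j_2<\cdots$ be the nonnegative zeros of $J_1$, and put
$x_l=1/j_l$ for $l\ge1$. We have
\begin{equation}\label{eq:phi}
 \varphi(t):=\frac{2J_1(t)}t
 =\frac2\pi\int_{-1}^1e^{itx}\sqrt{1-x^2}\,dx
 =\prod_{l\ge1}(1-x_l^2t^2),
 \qquad 2\sum_{l\ge1}x_l^2=\frac14.
\end{equation}
The only numerical data needed are the standard bounds
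\begin{equation}\label{eq:numerical}
 3.83<j_1<3.832,\qquad 7.01<j_2<7.02.
\end{equation}
The gaps $j_l-j_{l-1}$, $l\ge1$, are nonincreasing, and
\begin{equation}\label{eq:bessel-gaps}
 0\le j_l-j_{l-1}-\pi\le\tfrac38(x_{l-1}-x_l)\qquad(l\ge2).
\end{equation}
Indeed, the function $\frac\pi2t\,(J_1(t)^2+Y_1(t)^2)$ is decreasing
for $t>0$ and lies between $1$ and $1+3/(8t^2)$
\cite[\S\S13.74--13.75]{Watson}. Its reciprocal is the derivative of
$\arg(J_1+iY_1)$, and so has integral $\pi$ between consecutive positive
zeros of $J_1$. This gives both assertions for $l\ge2$, and
$j_1>j_2-j_1$ by \eqref{eq:numerical}.

Set
\[
 G_l=j_{\lfloor l/2\rfloor}+j_{\lceil l/2\rceil}\qquad(l\ge1).
\]
This is the sum of the $l$ largest gaps between consecutive real zeros
of $J_1$. By \eqref{eq:numerical} and \eqref{eq:bessel-gaps}, we have
$l\pi\le G_l\le l\pi+2$. For an integer $K\ge2$, we consider real
sequences satisfying
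\begin{equation}\label{eq:gap-class}
 z_{k+1}-z_k\ge\pi,\qquad z_{k+l}-z_k\le G_l\quad(1\le l\le2K).
\end{equation}

\begin{lemma}\label{lem:gap}
Suppose that $z_{-K},\ldots,z_K$ satisfy \eqref{eq:gap-class} and that
$z_{-1}<t<z_1$. Put $R_l=z_l-t$, $L_l=t-z_{-l}$, and
\[
 M=\sum_{l=1}^K\left(\frac1{R_l}-\frac1{L_l}\right),\qquad
 U=\sum_{l=1}^K\left(\frac1{R_l^2}+\frac1{L_l^2}-2x_l^2\right).
\]
Then $M^2\le\frac73U$.
\end{lemma}

\begin{proof}
By reflection, we may assume that $M\ge0$. Put $u_l=j_l-R_l$, and put
$\gamma_l=(u_l-u_{l-1})_+$ for $l\ge2$. The bounds
$R_l+L_l\le G_{2l}$ and $R_{l-1}+L_l\le G_{2l-1}$ give
\begin{equation}\label{eq:left}
 L_1\le j_1+u_1,\qquad
 L_l\le j_l+\min\{u_l,u_{l-1}\}=j_l+u_l-\gamma_l\quad(l\ge2).
\end{equation}
In particular, $|u_l|<j_l$. From $R_l-R_{l-1}\ge\pi$ and
\eqref{eq:bessel-gaps}, we obtain
\begin{equation}\label{eq:gamma}
 0\le\gamma_l\le\tfrac38(x_{l-1}-x_l),\qquad
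 \gamma_2+\cdots+\gamma_K<0.1.
\end{equation}
Define
\[
 u=(u_1)_+,\quad v=(\min\{u_1,u_2\})_+,\quad \tau=\frac u{j_1},\quad
 p=\frac1{1-\tau^2/3},\quad \mu=\frac{2u}{j_1^2-u^2}.
\]
Thus $0\le v\le u<j_1$ and $1\le p<3/2$.

We first bound $U$ from below. By convexity and \eqref{eq:left}, its
first term is nonnegative, and its $l$th term, for $l\ge2$, is at least
\[
 8(2j_l-\gamma_l)^{-2}-2x_l^2\ge2\gamma_lx_l^3.
\]
If $u>0$, the first term is at least
$(j_1-u)^{-2}+(j_1+u)^{-2}-2x_1^2=3\mu^2/(2p)$.
If $v>0$, the second term is at least
\[
 (j_2-v-\gamma_2)^{-2}+(j_2+v)^{-2}-2x_2^2
 \ge6x_2^4v^2+2\gamma_2x_2^3.
\]
In all cases,
\begin{equation}\label{eq:U-lower}
 U\ge\frac{3\mu^2}{2p}+6x_2^4v^2+\Sigma,\qquad
 \Sigma=2\sum_{l=2}^K\gamma_lx_l^3.
\end{equation}

Next we bound $M$ from above. By \eqref{eq:left}, its $l$th term is at
most $2u_l/(j_l^2-u_l^2)$, an increasing function of $u_l$. For
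$l\ge2$, we have $u_l\le v+\gamma_2+\cdots+\gamma_l<u+0.1$. Since
$(3.84\tau+0.1)^2\le16\tau^2+0.14$,
\[
 1-x_l^2(u+0.1)^2\ge1-\frac{16\tau^2+0.14}{49}\ge\frac{0.997}{p}
 \qquad(l\ge2).
\]
Consequently,
\begin{equation}\label{eq:M-first}
 M\le\mu+1.004\,p\,(e_2v+E),\qquad
 e_l=2\sum_{i\ge l}x_i^2,\qquad E=\sum_{l=2}^Ke_l\gamma_l.
\end{equation}

We claim that $E^2\le0.22\,\Sigma$. First, $e_l\le\frac45x_l$ for
$l\ge2$. For $l=2$, this follows from $e_2=\frac14-2x_1^2<0.1139$.
For $l\ge3$, we have $j_l>10$, and comparison with an integral gives
$e_l\le2/(\pi(j_l-\pi/2))$, because the gaps are at least $\pi$ and
$t^{-2}$ is convex. Next, \eqref{eq:gamma} implies
$2\gamma_ix_i\le\frac38(x_{i-1}^2-x_i^2)$. Together with
$x_{l-1}/x_l\le j_2/j_1<11/6$, this gives
\[
 \gamma_lx_l+2\sum_{i>l}\gamma_ix_i
 \le\tfrac38x_{l-1}x_l\le\tfrac{11}{16}x_l^2.
\]
Multiplying by $\gamma_lx_l$ and summing, we find
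$(\sum_l\gamma_lx_l)^2\le\frac{11}{32}\Sigma$. The claim follows.

Finally, $e_2v\le(e_2-0.02)u+0.02v$. Moreover,
$pu=\frac12j_1^2(3-2p)\mu$ and
$\frac12j_1^2(e_2-0.02)=0.115j_1^2-1<0.69$. Hence
\eqref{eq:M-first} gives
\[
 M\le(3.1-1.4p)\mu+1.004\,p\,(0.02v+E).
\]
By the Cauchy--Schwarz inequality and \eqref{eq:U-lower},
\[
 M^2\le\left\{\frac{2p}3(3.1-1.4p)^2
 +1.004^2p^2\left(\frac{0.02^2j_2^4}6+0.22\right)\right\}U
 \le C(p)\,U,
\]
where $C(p)=\frac23p(3.1-1.4p)^2+0.39p^2$. The derivative $C'$ is a
convex quadratic that is negative at $1$ and at $3/2$. Therefore
$C(p)\le C(1)<2.32<7/3$.
\end{proof}

\subsection{An invariant class of trigonometric polynomials}
Working with periodic functions allows us to count zeros exactly. Put
\[
 \Lambda=2j_K,\qquad \omega=\frac{2\pi K}\Lambda\ge\frac\pi{j_1}>\frac12,
 \qquad \partial=\frac d{dt}.
\]
Let $\TT_K$ be the set of real trigonometric polynomials of period
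$\Lambda$ and degree exactly $K$. Their highest frequency is $\omega$,
and each has $2K$ complex zeros modulo $\Lambda$.

If $q$ is as in \eqref{eq:factors} and its parameters lie in
$\HH\cup\mathbb R$, then
\begin{equation}\label{eq:top}
 q(-i\omega)\ne0.
\end{equation}
This is clear for linear $q$. For quadratic $q$, the product
$(y_1+i\omega)(y_2+i\omega)$ is either nonreal or at most $-\omega^2$.
Thus $q(-i\omega)$ is either nonreal or at most $\sigma-\omega^2<0$.
In particular, $q(\partial)$ maps $\TT_K$ into itself for every
boundary factor $q$.

If $f\in\TT_K$ has only real zeros, we list them with multiplicity as
a nondecreasing sequence $(t_k)_{k\in\mathbb Z}$, so that
$t_{k+2K}=t_k+\Lambda$. The partial fraction expansion of the cotangent
gives
\[
 m_f(t):=\frac{f'(t)}{f(t)}
 =\lim_{N\to\infty}\sum_{k=-N}^{N-1}\frac1{t-t_k},\qquad
 V_f(t):=-m_f'(t)=\sum_{k\in\mathbb Z}\frac1{(t-t_k)^2}.
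\]
Let $\ZZ_K$ be the set of sequences $z=(z_k)_{k\in\mathbb Z}$ satisfying
\eqref{eq:gap-class} and $z_{k+2K}=z_k+\Lambda$. This set is convex.
It is also invariant under shifting the index and under adding a
constant to all entries. We say that $f\in\TT_K$ \emph{interlaces} $z$
if its zeros are real and can be indexed so that
$z_k\le t_k\le z_{k+1}$ for all $k$.

The next lemma strengthens Laguerre's inequality $V_f\ge0$.

\begin{lemma}\label{lem:laguerre}
Let $K$ be sufficiently large in terms of $\kappa$ and $\sigma$.
If $f\in\TT_K$ interlaces some $z\in\ZZ_K$, then
\begin{equation}\label{eq:laguerre}
 V_f(t)>\sigma+\kappa\,m_f(t)^2\qquad(t\in\mathbb R,\ f(t)\ne0).
\end{equation}
\end{lemma}

\begin{proof}
Shift the indices so that $t_{-1}<t<t_0$. Then $z_{-1}<t<z_1$, and we
use the notation of Lemma~\ref{lem:gap}. By interlacing, the intervals
$[1/R_l,\,1/(t_{l-1}-t)]$, $l\ge1$, lie in $(0,\infty)$ and have
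disjoint interiors. If their total length is $\delta_R$, the integral
of $2x$ over their union is at least $\delta_R^2$. Define $\delta_L$
in the same way from the intervals $[1/L_l,\,1/(t-t_{-l})]$, and put
$\delta=\delta_R-\delta_L$. Then
\[
 -m_f(t)=M+\delta+\sum_{l>K}\left(\frac1{R_l}-\frac1{L_l}\right),
 \qquad V_f(t)\ge\sigma_K+U+\delta^2,
\]
where $\sigma_K=2\sum_{l=1}^Kx_l^2$. By Lemma~\ref{lem:gap} and the
Cauchy--Schwarz inequality, $(M+\delta)^2\le\frac{10}3(U+\delta^2)$.

The difference $R_l-L_l=(z_l-z_0)-(z_0-z_{-l})+2(z_0-t)$ has period
$2K$ in $l$, and its absolute value is at most $2+2j_1<10$. Since
$R_l,L_l\ge(l-1)\pi$, the sum over $l>K$ has absolute value at most
$\varepsilon_K=10\sum_{l\ge K}(\pi l)^{-2}$. Hence
\[
 V_f(t)\ge\sigma_K+\tfrac3{10}\bigl(|m_f(t)|-\varepsilon_K\bigr)_+^2
 \ge\sigma_K+\kappa\,m_f(t)^2-C_\kappa\varepsilon_K^2,
\]
with a constant $C_\kappa$ depending only on $\kappa<3/10$.
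As $K\to\infty$, we have $\varepsilon_K\to0$ and
$\sigma_K\to1/4>\sigma$.
\end{proof}

From now on, $K$ is large enough for Lemma~\ref{lem:laguerre} to apply.
For $z\in\ZZ_K$, put
\[
 g_z(t)=\prod_{k=1}^{2K}\sin\frac{\pi(t-z_k)}\Lambda.
\]
Let $g$ be a nonzero real multiple of $g_z$. Every real trigonometric
polynomial $f$ of period $\Lambda$ and degree at most $K$ has a unique
expansion
\begin{equation}\label{eq:partial}
 \frac{f(t)}{g(t)}=c+\sum_{k=1}^{2K}r_k\cot\frac{\pi(t-z_k)}\Lambda
\end{equation}
with real coefficients. We call $(f,g)$ a \emph{positive pair} if the
$r_k$ are nonnegative and not all zero. Equivalently, $\Im(f/g)<0$ on
$\HH$. In this case $f/g$ tends to $c-i\sum_kr_k$ as $t\to i\infty$,
so $f\in\TT_K$. Moreover, $f$ interlaces $z$. When all $r_k$ are
positive, this follows from the sign changes in \eqref{eq:partial},
and the general case follows by taking limits.

\begin{proposition}\label{prop:invariance}
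If $(f,g)$ is a positive pair and $q$ is a boundary factor, then
$(q(\partial)f,q(\partial)g)$ is a positive pair.
\end{proposition}

\begin{proof}
\emph{Step 1. If $F\in\TT_K$ interlaces some $z\in\ZZ_K$, then
$q(\partial)F$ has only real zeros.}
Suppose first that the zeros $t_k$ of $F$ are simple. On
$(t_k,t_{k+1})$, the function $m_F$ decreases from $+\infty$ to
$-\infty$, so it takes the value $y_1$ at exactly one point $\xi_k$.
If $q$ is linear, the points $\xi_k$ are the zeros of $q(\partial)F$.
If $q$ is quadratic, then $q(\partial)F/F=q(m_F)-V_F$, and
\eqref{eq:laguerre} gives
\[
 \frac{(q(\partial)F)(\xi_k)}{F(\xi_k)}
 =\kappa y_1^2+\sigma-V_F(\xi_k)<0.
\]
The numbers $F(\xi_k)$ alternate in sign, so $q(\partial)F$ has a zero
in every interval $(\xi_{k-1},\xi_k)$. In both cases we have found
$2K$ distinct zeros per period. They are therefore simple, and there
are no others. If $F$ has multiple zeros, move each $t_k$ slightly
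toward $(z_k+z_{k+1})/2$ and apply Hurwitz's theorem.

\emph{Step 2. For every positive pair $(f,g)$,}
\begin{equation}\label{eq:pick}
 \Im\frac{q(\partial)f}{q(\partial)g}<0\quad\text{on }\HH.
\end{equation}
Step~1 applies to $g$, and also to $f-cg$ for every real $c$, because
$(f-cg,g)$ is a positive pair. The quotient in \eqref{eq:pick} is
therefore holomorphic on $\HH$ and takes no real value there. Its limit
at $i\infty$ equals that of $f/g$, which has negative imaginary part.

\emph{Step 3. For $z\in\ZZ_K$, the zeros of $q(\partial)g_z$ form a
sequence in $\ZZ_K$.}
Apply Step~1 with $F=g_z$ and $t_k=z_k$. Let $\Psi(z)_k$ be $\xi_k$ in
the linear case, and the zero in $(\xi_{k-1},\xi_k)$ in the quadratic
case. The map $\Psi$ commutes with shifting the index and with adding
a constant.

We claim that $\Psi$ preserves the entrywise order on $\ZZ_K$. Let
$z\le\tilde z$ be distinct elements of $\ZZ_K$. By convexity,
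$z(s)=(1-s)z+s\tilde z$ belongs to $\ZZ_K$ for $0\le s\le1$.
Put $g_s=g_{z(s)}$ and $f_s=-dg_s/ds$. Then
\[
 \frac{f_s(t)}{g_s(t)}=\frac\pi\Lambda\sum_{k=1}^{2K}
 (\tilde z_k-z_k)\cot\frac{\pi(t-z_k(s))}\Lambda,
\]
so $(f_s,g_s)$ is a positive pair. The zero $\eta(s)=\Psi(z(s))_k$ of
$q(\partial)g_s$ is simple, and implicit differentiation gives
\[
 \eta'(s)=\frac{(q(\partial)f_s)(\eta(s))}{(q(\partial)g_s)'(\eta(s))}.
\]
This is the residue of $q(\partial)f_s/q(\partial)g_s$ at $\eta(s)$,
and it is nonnegative by \eqref{eq:pick}. The claim follows.

Each condition in \eqref{eq:gap-class} is an order relation between
two elements of $\ZZ_K$, namely $(z_k+\pi)_k\le(z_{k+1})_k$ or
$(z_{k+l})_k\le(z_k+G_l)_k$. Applying $\Psi$ shows that $\Psi(z)$
satisfies the same conditions. Thus $\Psi(z)\in\ZZ_K$. Together with
\eqref{eq:pick}, this proves the proposition.
\end{proof}

\subsection{Complex parameters and completion}

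\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $z_{\pm l}=\pm j_l$ for $0\le l\le K$, and extend by
$z_{k+2K}=z_k+\Lambda$. In one period, each gap $j_l-j_{l-1}$ with
$1\le l\le K$ occurs twice. The sum of the $l$ largest of these $2K$
gaps is $G_l$, so $z\in\ZZ_K$. Define
\[
 \varphi_K(t)=\prod_{l=1}^K
 \left(1-\frac{\sin^2(\pi t/\Lambda)}{\sin^2(\pi j_l/\Lambda)}\right),
 \qquad g(t)=\varphi_K(t)\tan\frac{\pi t}\Lambda.
\]
The last factor of $\varphi_K$ is $\cos^2(\pi t/\Lambda)$. Hence $g$ is
a multiple of $g_z$, and $(\varphi_K,g)$ is a positive pair. By
Proposition~\ref{prop:invariance}, the function $Q(\partial)\varphi_K$
has only real zeros whenever $Q$ is a product of boundary factors.

Fix the numbers of linear and quadratic factors, and let $Q_y$ be
their product, with parameters $y=(y_1,\ldots,y_n)$. Given $y\in\HH^n$,
put $y(\lambda)=\Re y+\lambda\Im y$ and
\[
 p_s(\lambda)=\frac{(Q_{y(\lambda)}(\partial)\varphi_K)(is)}{\varphi_K(is)}
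 \quad(0<s<\infty),\qquad
 p_\infty(\lambda)=Q_{y(\lambda)}(-i\omega).
\]
These are polynomials in $\lambda$ of degree $n$, all with the same
leading coefficient. They depend continuously on $s\in(0,\infty]$,
since $\varphi_K^{(k)}(is)/\varphi_K(is)\to(-i\omega)^k$ as $s\to\infty$.
For finite $s$, they have no real zeros by the preceding paragraph.
By \eqref{eq:top}, all zeros of $p_\infty$ lie in the open lower
half-plane. By continuity, the same holds for every $p_s$. In
particular, $p_s(i)\ne0$.

It follows that the polynomials
$y\mapsto(Q_y(\partial)\varphi_K)(i/K)$ have no zeros in $\HH^n$.
Since $\sin(\pi j_l/\Lambda)\ge2j_l/\Lambda$ for $l\le K$, dominated
convergence and \eqref{eq:phi} show that $\varphi_K\to\varphi$ locally
uniformly. These polynomials therefore converge locally uniformly to
$(Q_y(\partial)\varphi)(0)=\langle Q_y\rangle$. The limit is not
identically zero, since the coefficient of $y_1\cdots y_n$ is, up to
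sign, a power of $1-\kappa$. By Hurwitz's theorem in several variables,
it has no zeros in $\HH^n$.
\end{proof}

\section{Polynomials with zeros in a sector}\label{sec:sectors}
On symmetric quadratics, the operator $\LL$ acts by
\begin{equation}\label{eq:quadratic}
 \LL(1+bz+z^2)=1+(b^2-1)z+z^2.
\end{equation}
For $b=2\cos\theta$, the zeros of $1+bz+z^2$ lie on the boundary of
$S_\theta$. The following theorem shows that this example is extremal
among polynomials of all degrees.

\begin{theorem}\label{thm:map}
Let $\pi/6\le\theta\le2\pi/9$, and define $\theta'\in[0,\pi/2)$ by
$2\cos\theta'=4\cos^2\theta-1$. If $P\in\PP_\theta$, then
$\LL P\in\PP_{\theta'}$. The angle $\theta'$ cannot be decreased.
\end{theorem}

To state the consequence for iterated log-concavity, put
\[
 b_0=0,\qquad b_{r+1}=\sqrt{1+b_r},\qquad
 b_\infty=\lim_{r\to\infty}b_r=\frac{1+\sqrt5}2,\qquad
 \theta_r=\arccos\frac{b_r}2.
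\]
The angles $\theta_r$ decrease to $\theta_\infty=\pi/5$.

\begin{theorem}\label{thm:threshold}
Let $1\le r\le\infty$ and $0\le\theta<\pi/2$. Every polynomial in
$\PP_\theta$ is $r$-log-concave if and only if $\theta\le\theta_r$.
Moreover, $\LL$ maps $\PP_{\pi/5}$ into itself, and every polynomial
in $\PP_{\pi/5}$ is strictly infinitely log-concave.
\end{theorem}

\subsection{Integral representation and admissibility}
Expanding $P$ and using $2\sin^2\phi=1-\cos2\phi$, we obtain
\begin{equation}\label{eq:integral}
 (\LL P)(\zeta^2)=\frac2\pi\int_0^\pi
 P(\zeta e^{i\phi})P(\zeta e^{-i\phi})\sin^2\phi\,d\phi.
\end{equation}
A polynomial in $\PP_\theta$ is a positive constant times a product of
factors $1+\rho z$ and $1+2c\rho z+\rho^2z^2$, where $\rho>0$ and
$\cos\theta\le c<1$. For such a factor and for $\zeta\ne0$, put
\[
 w=-i\cos\phi,\qquad A=\frac i2\left(\rho\zeta+\frac1{\rho\zeta}\right).
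\]
Its contribution to $P(\zeta e^{i\phi})P(\zeta e^{-i\phi})$ is,
respectively,
\begin{equation}\label{eq:contributions}
 2i\rho\zeta\,(w-A)\qquad\text{or}\qquad
 -4\rho^2\zeta^2\,(w^2-2cAw+A^2+1-c^2).
\end{equation}
By the substitution $x=-\cos\phi$, the integral \eqref{eq:integral} is
a nonzero multiple of $\langle Q\rangle$, where $Q$ is the product of
the monic polynomials in \eqref{eq:contributions}.

\begin{lemma}\label{lem:admissible}
Let $\alpha=\arg\zeta$ satisfy $|\alpha|<\pi/2$. Then $w-A$ is
admissible. If, in addition,
\begin{equation}\label{eq:admissible}
 \sin^2\alpha<c^2+\sigma,\qquad (1-\kappa)\sin^2\alpha\le c^2,
\end{equation}
then $q(w)=w^2-2cAw+A^2+1-c^2$ is admissible.
\end{lemma}

\begin{proof}
Write $\rho\zeta=e^{u+i\alpha}$. Then $A=A_1+iA_2$, where
$A_1=-\sinh u\sin\alpha$ and $A_2=\cosh u\cos\alpha>0$. This proves
the first assertion. For the second, we must show that both zeros of
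\[
 q(w)-\kappa w^2-\sigma=(A-cw)^2+(1-\kappa-c^2)w^2+1-c^2-\sigma
\]
lie in $\HH$. At a real zero $w$, the number $(A-cw)^2$ is real. Since
$A_2>0$, this forces $w=A_1/c$ and
\[
 A_2^2=(1-\kappa-c^2)A_1^2/c^2+1-c^2-\sigma.
\]
By \eqref{eq:admissible}, however, the right side is less than
$\sinh^2u\cos^2\alpha+\cos^2\alpha=A_2^2$. Hence there is no real zero,
and none appears when $A_2$ is increased with $A_1$ fixed. As
$A_2\to\infty$, the two zeros divided by $iA_2$ tend to the roots of
$(1-\kappa)x^2-2cx+1$, which have positive real parts. Thus both zeros
lie in $\HH$ for large $A_2$, and hence also for the original value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Take $\kappa=1/(1+4\cos^2\theta)$. Since $4\cos^2(2\pi/9)>7/3$, we have
$\kappa<3/10$. The angle $\alpha_0=(\pi-\theta')/2$ satisfies
\[
 \sin^2\alpha_0=\cos^2\theta+\tfrac14,\qquad
 (1-\kappa)\sin^2\alpha_0=\cos^2\theta.
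\]
Let $\zeta\ne0$ have argument $\alpha$ with $|\alpha|<\alpha_0$, and
choose $0\le\sigma<1/4$ such that $\sin^2\alpha<\cos^2\theta+\sigma$.
Then \eqref{eq:admissible} holds for every $c\ge\cos\theta$. By
Lemma~\ref{lem:admissible} and Theorem~\ref{thm:criterion},
$(\LL P)(\zeta^2)\ne0$. The points $\zeta^2$ fill the sector
$|\arg z|<\pi-\theta'$, and $(\LL P)(0)=P(0)^2>0$. Thus
$\LL P\in\PP_{\theta'}$. Sharpness follows from \eqref{eq:quadratic}.
\end{proof}

\subsection{The optimal angles}
Put $T_0(k)=1$ and $T_m(k)=\det(a_{k+j-i})_{0\le i,j<m}$ for $m\ge1$.
The Desnanot--Jacobi identity states that $\LL T_m=T_{m-1}T_{m+1}$,
where the product is entrywise. In particular,
\begin{equation}\label{eq:minors}
 \LL a=T_2,\qquad \LL^2a=a\,T_3,\qquad \LL T_3=T_2T_4.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
We have $\theta_1=\pi/3$ and $\theta_2=\pi/4$. For $r=1,2$, sufficiency
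therefore follows from \eqref{eq:schoenberg} and \eqref{eq:minors}.
For $3\le r<\infty$, we have $\pi/5<\theta_r\le\theta_3<2\pi/9$.
Theorem~\ref{thm:map} gives
$\LL\PP_{\theta_r}\subseteq\PP_{\theta_{r-1}}$, and sufficiency follows
by induction. Since $b_\infty^2-1=b_\infty$, the same theorem gives
$\LL\PP_{\pi/5}\subseteq\PP_{\pi/5}$. The operator $\LL$ preserves the
degree, and polynomials in $\PP_{\pi/5}$ have positive coefficients.
This proves strict infinite log-concavity.

Conversely, let $\theta>\theta_r$ and $b=2\cos\theta$. We may assume
that $r$ is finite. For $s\ge1$, the inequalities $0\le x<b_s$ imply
$x^2-1<b_{s-1}$. By \eqref{eq:quadratic}, one of the first $r$ iterates
of $1+bz+z^2$ has a negative middle coefficient.
\end{proof}

\begin{remark}[Comparison with the ratio criterion]
Handelman \cite[Section~1]{Handelman} proved that, for
$0<\theta\le\pi/5$, a polynomial of degree at least six with positive
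coefficients satisfying $a_k^2\ge4\cos^2\theta\,a_{k-1}a_{k+1}$ belongs
to $\PP_\theta$. Smaller degrees follow by appending rapidly decreasing
coefficients and taking a limit. At $\theta=\pi/5$, his condition is
exactly \eqref{eq:ratio-criterion}. Thus Theorem~\ref{thm:threshold}
contains the ratio criterion. The polynomial $1+b_\infty z+z^2$ shows
that no smaller sector would do so.
\end{remark}

\begin{remark}
The restriction $\theta\le2\pi/9$ in Theorem~\ref{thm:map} comes from
the constant $7/3$ in Lemma~\ref{lem:gap}. It causes no loss in
Theorem~\ref{thm:threshold}. We have not determined whether
\eqref{eq:map} gives the optimal angle for $2\pi/9<\theta<\pi/2$.
\end{remark}

\section{Total positivity of infinitely log-concave sequences}\label{sec:pf}
By \eqref{eq:minors}, the first two iterates of $\LL$ determine the
signs of $T_2$ and $T_3$. There is no such factorization at the next
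step, where $\LL^3a$ is a sum of two products of minors
\cite[Section~6]{McNamaraSagan}. We show that positivity of all the
iterates nevertheless forces one further order of total positivity,
and no more.

The extremal examples are the polynomials
\begin{equation}\label{eq:fixed}
 F_n(z)=\frac{1-z^{n+3}}{(1-z)\bigl(1-2z\cos\frac{2\pi}{n+3}+z^2\bigr)}.
\end{equation}
Medina and Straub \cite[Section~3]{MedinaStraub} proved that $F_n$ has
degree $n$, has positive coefficients, and is fixed by $\LL$. These
are also Schoenberg's extremal polynomials for the second implication
in \eqref{eq:schoenberg} with $m=4$ \cite{SchoenbergZeros}.

\begin{theorem}\label{thm:pf4}
Let $n\ge2$, and let $a=(a_0,\ldots,a_n)$ be positive and strictly
infinitely log-concave. Then $a$ is $\PF_4$, and $\sum_ka_kz^k$ has no
zero with $|\arg z|<4\pi/(n+3)$. For every $n\ge2$, neither the order
$4$ nor the angle $4\pi/(n+3)$ can be increased.
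\end{theorem}

For example, by \cite[Theorems~3.1 and~6.1]{XZZ}, the theorem applies
to all Boros--Moll polynomials and all Medina--Moll--Rowland
polynomials of degree at least two.

We use the logarithmic curvature of \cite{LiuMao,XZZ}. Write
$a^{[j]}=\LL^ja$ and $\D u(k)=u(k-1)-2u(k)+u(k+1)$. For
$1\le k\le n-1$, put
\[
 h_j(k)=-\D\log a^{[j]}(k),\qquad u_j(k)=\psi(h_j(k)),\qquad
 \psi(h)=\log(1-e^{-h}),
\]
and set $u_j(0)=u_j(n)=0$. Under the hypothesis of the theorem, all
$h_j(k)$ are positive. Since $\log a^{[j+1]}=2\log a^{[j]}+u_j$ on
$\{0,\ldots,n\}$, we have
\begin{equation}\label{eq:curvature}
 h_{j+1}=2h_j-\D u_j.
\end{equation}

\begin{lemma}\label{lem:monotone}
Under the hypothesis of Theorem~\ref{thm:pf4}, we have
$h_{j+1}(k)\ge h_j(k)$ for all $j\ge0$ and $1\le k\le n-1$.
\end{lemma}

\begin{proof}
Put $\delta_j=\max_{0\le k\le n}(u_j(k)-u_{j+1}(k))\ge0$. Since $\psi$
is increasing, it suffices to show that $\delta_j=0$. Suppose that
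$\delta_j>0$. The maximum is then attained at an interior index $k$,
where $\D(u_j-u_{j+1})\le0$. At this index, \eqref{eq:curvature} gives
\begin{equation}\label{eq:doubling}
 h_{j+1}-h_{j+2}\ge2(h_j-h_{j+1})>0.
\end{equation}
By concavity of $\psi$, still at the index $k$,
\[
 \delta_{j+1}\ge\psi(h_{j+1})-\psi(h_{j+2})
 \ge2\psi'(h_{j+1})(h_j-h_{j+1})\ge2\delta_j.
\]
On the other hand, $h_{j+2}(k)>0$ and \eqref{eq:doubling} imply
$h_j(k)<\frac32h_{j+1}(k)$. Since $(1-e^{-h})/h$ is decreasing,
\[
 e^{\delta_j}=\frac{1-e^{-h_j(k)}}{1-e^{-h_{j+1}(k)}}
 \le\frac{h_j(k)}{h_{j+1}(k)}<\frac32.
\]
Repeating the argument gives $2^i\delta_j\le\delta_{j+i}<\log(3/2)$ for
every $i\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf4}]
By \eqref{eq:minors}, the sequences $T_1,T_2,T_3$ are positive on
$\{0,\ldots,n\}$. The curvature of $T_3=a^{[2]}/a$ is $h_2-h_0$, which
is nonnegative by Lemma~\ref{lem:monotone}. Thus $\LL T_3\ge0$, and
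hence $T_4\ge0$.

We pass to arbitrary minors by Fekete's method
\cite[Chapter~2]{Karlin}, taking account of the zero entries. Let
$\Delta_m(J)$ be the minor of $(a_{j-i})$ with rows $0,\ldots,m-1$ and
column set $J$. It vanishes unless $J\subseteq[0,n+m-1]$. For such $J$,
we claim that it is positive when $m\le3$ and nonnegative when $m=4$.
Let $k$ and $l$ be the least and greatest elements of $J$. We use
induction on $m$ and then on $l-k$. If $J$ is an interval, then
$\Delta_m(J)=T_m(k)$ with $0\le k\le n$. Otherwise, let $I$ be obtained
from $J$ by adding an integer between $k$ and $l$. Fekete's identity
reads
\[
 \Delta_m(J)\,\Delta_{m-1}(I\setminus\{k,l\})
 =\Delta_m(I\setminus\{l\})\,\Delta_{m-1}(J\setminus\{k\})
 +\Delta_m(I\setminus\{k\})\,\Delta_{m-1}(J\setminus\{l\}).
\]
The sets $I\setminus\{k,l\}$ and $J\setminus\{l\}$ lie in $[0,n+m-2]$,
so their minors are positive. All the other minors on the right are
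nonnegative, and $\Delta_m(I\setminus\{k\})>0$ when $m\le3$. This
proves the claim.

Now restrict $(a_{j-i})$ to rows $0,\ldots,N$ and columns
$0,\ldots,N+n$, and multiply it on the right by the strictly totally
positive square matrix $(\varepsilon^{(i-j)^2})$, where
$0<\varepsilon<1$. In the original matrix, any $m\le4$ consecutive rows
have nonnegative maximal minors, one of which is $a_0^m$. By the
Cauchy--Binet formula, all minors of the product in $m\le4$ consecutive
rows are positive. By Fekete's criterion, all its minors of order at
most four are positive. Letting $\varepsilon\to0$ shows that $a$ is
$\PF_4$. The zero-free sector follows from \eqref{eq:schoenberg}.

Finally, the polynomial \eqref{eq:fixed} is strictly infinitely
log-concave and vanishes at $e^{4\pi i/(n+3)}$. For $n\ge2$, we have
$4\pi/(n+3)<5\pi/(n+4)$, so it is not $\PF_5$ by \eqref{eq:schoenberg}.
\end{proof}

Strictness cannot be omitted. The sequence $(1,1,1,1)$ is mapped to the
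fixed sequence $(1,0,0,1)$, so it is infinitely log-concave. Its
generating polynomial vanishes at $i$, and hence it is not $\PF_4$.

\section{Further consequences}\label{sec:further}

\subsection{Products}
Hoggar \cite{Hoggar} proved that a product of log-concave polynomials
with positive coefficients is log-concave. Medina and Straub
\cite[Section~5]{MedinaStraub} asked what can be said at higher orders,
and found an infinitely log-concave quintic whose square is not
$5$-log-concave. For factors of degree at most two, the theorem extends
to every order.

\begin{corollary}\label{cor:product}
Let $1\le r\le\infty$. Every product of $r$-log-concave polynomials of
degree at most two with positive coefficients is $r$-log-concave.
\end{corollary}

\begin{proof}
A quadratic with positive coefficients is a positive multiple of
$1+b\rho z+\rho^2z^2$ with $b,\rho>0$. By \eqref{eq:quadratic}, it is
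$r$-log-concave exactly when $b\ge b_r$, that is, when it belongs to
$\PP_{\theta_r}$. This class also contains the linear factors and is
closed under multiplication. Apply Theorem~\ref{thm:threshold}.
\end{proof}

Cubic factors cannot be allowed when $r\ge4$. The sequences $(1,1)$ and
$(1,2,2,1)$ are fixed by $\LL$, but their convolution satisfies
\[
 (1,3,4,3,1)\xrightarrow{\LL}(1,5,7,5,1)\xrightarrow{\LL}
 (1,18,24,18,1)\xrightarrow{\LL}(1,300,252,300,1),
\]
and the last sequence is not log-concave.

\subsection{Entire functions}
Since the angle $\pi/5$ does not depend on the degree, the criterion
passes to limits.

\begin{corollary}\label{cor:entire}
Let $F(z)=Ce^{\gamma z}\prod_i(1-z/z_i)$ be a real entire function with
$C>0$, $\gamma\ge0$, $\sum_i|z_i|^{-1}<\infty$, and all
$z_i\in S_{\pi/5}$. Then the Taylor coefficients of $F$ form a strictly
infinitely log-concave sequence.
\end{corollary}

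\begin{proof}
We may assume that $F$ is not a polynomial. Then all its coefficients
$a_k$ are positive, and it is a locally uniform limit of polynomials in
$\PP_{\pi/5}$. It suffices to show that $\LL F=\sum_kc_kz^k$ has these
two properties. The second follows from \eqref{eq:integral} and
Theorem~\ref{thm:threshold}. In particular, $(c_k)$ is a limit of
positive log-concave finite sequences, so $c_k\ge0$ and
$c_k^{\,l}\ge c_0^{\,l-k}c_l^{\,k}$ for $0<k<l$. Since $c_0>0$, if some
$c_k$ were zero, all later terms would vanish. Then $(a_k)$ would be
eventually geometric, which is impossible for an entire function with
positive coefficients.
\end{proof}

For example, the function $\xi(\frac12+\sqrt z)$ formed from the
Riemann xi-function has order $1/2$ and is positive at the origin. Its
zeros are $(\rho-\frac12)^2$, where $\rho$ runs over the nontrivial
zeros of the zeta function. The bounds $0<\Re\rho<1$ and
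$|\Im\rho|>14$ place them in $S_{\pi/5}$. The theorem of Liu and Mao
\cite[Theorem~1.1]{LiuMao} is therefore a special case of
Corollary~\ref{cor:entire}.

\begin{thebibliography}{99}

\bibitem{BorosMoll}
G.~Boros and V.~H. Moll, \emph{Irresistible Integrals},
Cambridge University Press, Cambridge, 2004.

\bibitem{Branden}
P.~Br\"and\'en, Iterated sequences and the geometry of zeros,
\emph{J. Reine Angew. Math.} 658 (2011), 115--131; arXiv:0909.1927.

\bibitem{deBruijn}
N.~G. de Bruijn, The roots of trigonometric integrals,
\emph{Duke Math. J.} 17 (1950), 197--226.

\bibitem{CravenCsordas}
T.~Craven and G.~Csordas, Iterated Laguerre and Tur\'an inequalities,
\emph{J. Inequal. Pure Appl. Math.} 3 (2002), Article 39.

\bibitem{FarmerRhoades}
D.~W. Farmer and R.~C. Rhoades, Differentiation evens out zero spacings,
\emph{Trans. Amer. Math. Soc.} 357 (2005), 3789--3811.

\bibitem{Handelman}
D.~Handelman, Arguments of zeros of highly log concave polynomials,
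\emph{Rocky Mountain J. Math.} 43 (2013), 149--177; arXiv:1009.6022.

\bibitem{Hoggar}
S.~G. Hoggar, Chromatic polynomials and logarithmic concavity,
\emph{J. Combin. Theory Ser. B} 16 (1974), 248--254.

\bibitem{Karlin}
S.~Karlin, \emph{Total Positivity, Vol.~I},
Stanford University Press, Stanford, 1968.

\bibitem{LiuMao}
Y.~Liu and J.~Mao, Infinite log-concavity of the Taylor coefficients of
the Riemann xi-function, arXiv:2610.04972.

\bibitem{McNamaraSagan}
P.~R.~W. McNamara and B.~E. Sagan, Infinite log-concavity: developments
and conjectures, \emph{Adv. in Appl. Math.} 44 (2010), 1--15.

\bibitem{MedinaStraub}
L.~A. Medina and A.~Straub, On multiple and infinite log-concavity,
\emph{Ann. Comb.} 20 (2016), 125--138; arXiv:1405.1765.

\bibitem{SchoenbergNote}
I.~J. Schoenberg, A note on multiply positive sequences and the
Descartes rule of signs, \emph{Rend. Circ. Mat. Palermo (2)} 4 (1955),
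123--131.

\bibitem{SchoenbergZeros}
I.~J. Schoenberg, On the zeros of the generating functions of multiply
positive sequences and functions, \emph{Ann. of Math. (2)} 62 (1955),
447--471.

\bibitem{Watson}
G.~N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, Cambridge, 1944.

\bibitem{XZZ}
M.~H.~Y. Xie, C.~X.~T. Zhang and P.~B. Zhang, A unified approach to
infinite log-concavity of combinatorial sequences, arXiv:2610.12237.

\bibitem{XieZhang}
M.~H.~Y. Xie and P.~B. Zhang, Infinite log-concavity of the Boros--Moll
sequences, arXiv:2609.20653.

\end{thebibliography}
\end{document}
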